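\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\title{Exponential growth of ponds in invasion percolation on mean-field graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\capa}{Cap}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Goodman proved that the ponds of invasion percolation on a regular tree grow exponentially, with a law of large numbers and a functional central limit theorem. We prove both theorems, with the same constants, on every transitive graph that satisfies the triangle condition with a power rate. This class includes $\Z^d$ for $d\geq 11$, sufficiently spread-out lattices for $d>6$ and, by a recent theorem on the critical two-point function, all nonamenable transitive graphs. The results follow from an almost sure approximation of the outlet weights and pond sizes by a single random walk. We also find the exact tail asymptotics of each outlet weight.
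\end{abstract}

\section{Introduction and definitions}

\subsection{The model and its ponds}

Let $\G$ be an infinite, connected, locally finite, vertex-transitive graph of degree $\Delta$, with root $o$ and bond percolation threshold $p_c<1$. Give the edges independent weights $U_e$, uniform on $[0,1]$. The invasion starts from $o$. At each step it takes the lightest edge that has not been taken yet and that touches a vertex already reached. Write $\xi_i$ for the weight taken at step $i$. Almost surely $\limsup_i\xi_i=p_c$ \cite{CCN,HPS}.

Suppose that the percolation probability $\theta(p)$ vanishes at $p_c$. Then there are infinitely many steps $\hat V_1<\hat V_2<\dotsb$ at which the weight taken exceeds all later ones. The edge $e_n$ taken at step $\hat V_n$ is the $n$th \emph{outlet}, and its weight $Q_n$ decreases to $p_c$. With $\hat V_0=0$, the edges taken during $(\hat V_{n-1},\hat V_n]$ form the $n$th \emph{pond}.

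On a regular tree, Goodman \cite{Goodman} showed that $\theta(Q_n)$ is a product of $n$ independent uniform variables. He deduced that $(Q_n-p_c)^{-1}$, the length of the $n$th pond and the square root of its volume all grow like $e^n$, with common Gaussian fluctuations in the exponent. He also suggested that the product formula might survive in approximate form on other graphs, and so account for both the growth of the ponds and the tails of a fixed pond. We prove such a formula in the mean-field regime.

On a graph with cycles, the earlier ponds obstruct the rest of the invasion. We show that they multiply the probability of escaping to infinity by a factor that hardly depends on the percolation parameter. This factor cancels from the law of the next outlet weight.

\subsection{Known results}

Goodman's work builds on the description of the invasion cluster of a regular tree in \cite{AGHS}. Related descriptions exist for several random trees \cite{ABGK,GH,MPR}. All of them use the independence of disjoint subtrees.

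On $\Z^2$, Damron and Sapozhnikov proved exponential upper and lower bounds for the pond radii and for $Q_n-p_c$, with unspecified constants \cite{DS1}. They also proved limit theorems for the number of outlets in a box \cite{DS2}. Tails of a fixed planar pond were found up to constants in \cite{DSV}.

The closest work in high dimensions is that of Bai, Gu and Peres \cite{BGP}. They show that the invasion of $\Z^d$ visits $x$ with probability of order $|x|^{4-d}$ and that the minimal spanning forest is disconnected. On the way, they use capacity to bound the volume invaded before a slightly supercritical infinite cluster is reached. Proposition \ref{volume}(a) below is an estimate of that kind. It loses a subpolynomial factor but uses no Euclidean geometry. Slightly supercritical percolation itself is studied in \cite{GHL} for lattices and in \cite{HSuper} for nonamenable graphs. We know of no earlier identification of the growth rate of the ponds in either setting.

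Our ratio estimate, Proposition \ref{ratio}, is related to the construction of the incipient infinite cluster by a mixing argument, due to Kesten \cite{Kesten} in the plane and carried out in \cite{CCHS} in high dimensions. Here we need a rate of convergence, uniform over obstacles as large as a near-critical cluster. Section \ref{volumeproof} adapts the differential inequality of Duminil-Copin and Tassion \cite{DCT}. It also uses the principle that a finite cluster is unlikely to touch an infinite one in many places; see \cite{DERST,HTrans}.

\subsection{Summary of notation}

Let $v_n$ be the endpoint of $e_n$ reached last, with $v_0=o$. Lengths are measured in the graph metric of the invasion cluster, which on a tree agrees with that of $\G$. We write $L_n$ and $\hat L_n$ for the distances to $v_n$ from $v_{n-1}$ and from $o$. We write $R_n$ for the largest distance from $v_{n-1}$ within the $n$th pond, and $R'_n$ for the largest distance from $o$ within the first $n$ ponds. Finally $V_n=\hat V_n-\hat V_{n-1}$. Thus
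\begin{equation}\label{order}
L_n\leq R_n\leq R'_n,\qquad L_n\leq\hat L_n\leq R'_n,\qquad V_n\leq\hat V_n.
\end{equation}

An edge is $p$-open if $U_e\leq p$, and $\P_p,\E_p$ refer to the $p$-open edges. The letter $K$ denotes a cluster and $|K|$ its number of vertices. We put $\chi_p=\E_p|K|$ and
\[
T_p(x,y)=\P_p(x\leftrightarrow y),\qquad T=T_{p_c},\qquad \nabla=T^3(o,o).
\]
Products of kernels are matrix products, and inequalities between kernels are entrywise.

For a finite vertex set $A$, the set $\partial A$ consists of the edges $e=(e^-,e^+)$ with $e^-\in A$ and $e^+\notin A$. ``Off $A$'' means in the graph with $A$ deleted. We set
\begin{gather*}
\theta_A(x,q)=\P_q(x\leftrightarrow\infty\text{ off }A),\qquad
f_q(A,x)=\frac{\theta_A(x,q)}{\theta(q)}\in[0,1]\quad(q>p_c),\\
\norm{A}^2=\sum_{u,v\in A}T(u,v),\qquad
\lambda(\eps)=\exp\bigl((\log\log\eps^{-1})^3\bigr),
\end{gather*}
with $\theta_A(x,q)=0$ for $x\in A$. As $\eps\to0$, $\lambda(\eps)$ grows faster than every power of $\log\eps^{-1}$ and more slowly than every power of $\eps^{-1}$.

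Constants $c,C>0$ depend only on $\G$ unless stated otherwise, and $\asymp$ means equality up to such constants. We assume throughout that $\eps\leq\eps_0$, where $\eps_0$ is a sufficiently small power of $1/2$.

\section{Main results}

\subsection{The graphs}

Our only hypothesis on $\G$ is that, for some $a\in(0,1]$,
\begin{equation}\label{T}\tag{T}
(T\,T_p\,T\,T)(o,o)\leq C(p_c-p)^{a-1}\qquad\text{for all }p<p_c.
\end{equation}
This implies the triangle condition $\nabla<\infty$. Conversely, on a unimodular graph the left side equals $\sum_yT_p(o,y)T^3(o,y)$, and the triangle condition gives \eqref{T} with $a=0$. So \eqref{T} asks for an arbitrarily small power saving. It holds in the following two cases.

\begin{enumerate}
\item \emph{Lattices with $d>6$ and $T(x,y)\leq C(1+|x-y|)^{2-d}$.} These include the nearest-neighbour lattice for $d\geq11$ \cite{FH,Hara} and sufficiently spread-out lattices for every $d>6$ \cite{HHS}. Here $T^3(o,y)\leq C(1+|y|)^{6-d}$. Splitting the sum over $y$ at $|y|=r$ bounds it by $C(r+\chi_p/r)$, which gives \eqref{T} with $a=1/2$.
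\item \emph{Graphs on which $T$ is a bounded operator on $\ell^2$.} Here $a=1$. Boundedness is known for nonunimodular graphs and for nonamenable hyperbolic graphs \cite{HHyp,HNon}. The recent preprint \cite{OAI} proves it for every nonamenable transitive graph. We use that preprint only to include all such graphs among our examples.
\end{enumerate}

\subsection{Exponential growth of the ponds}

Following \cite{Goodman}, let $\vec 1=(1,\dotsc,1)\in\mathbb{R}^7$, $\vec Z_0=0$ and
\[
\vec Z_n=\Bigl(\log\tfrac{1}{Q_n-p_c},\,\log L_n,\,\log\hat L_n,\,\log R_n,\,\log R'_n,\,\tfrac12\log V_n,\,\tfrac12\log\hat V_n\Bigr).
\]

\begin{thm}\label{limits}
Assume \eqref{T}. Then $\vec Z_n/n\to\vec 1$ almost surely. Moreover, as $N\to\infty$,
\[
\left(\frac{\vec Z_{\lfloor Nt\rfloor}-Nt\,\vec 1}{\sqrt N}\right)_{t\geq0}\Rightarrow(\mathsf{B}_t\,\vec 1)_{t\geq0}
\]
in the topology of locally uniform convergence, where $\mathsf{B}$ is a standard Brownian motion.
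\end{thm}

This extends Theorems 2.1 and 2.2 of \cite{Goodman}. Neither the growth rate nor the variance depends on the graph. We prove the following stronger statement.

\begin{thm}\label{coupling}
Assume \eqref{T}. There are independent exponential variables $E_1,E_2,\dotsc$ of mean $1$, defined as functions of the edge weights, with the following property. With $S_n=E_1+\dotsb+E_n$, almost surely $\log\theta(Q_n)^{-1}-S_n$ converges to a finite limit, and
\[
\vec Z_n=S_n\vec 1+O\bigl((\log n)^3\bigr).
\]
\end{thm}

\subsection{Tail behaviour of an outlet weight}

\begin{thm}\label{tail}
Assume \eqref{T} and fix $n\geq2$. As $p\downarrow p_c$,
\[
\P(Q_n<p)=\theta(p)\left(\frac{(\log\theta(p)^{-1})^{n-1}}{(n-1)!}+O\bigl((\log\theta(p)^{-1})^{n-2}\bigr)\right).
\]
\end{thm}

Since $\theta(p)\asymp p-p_c$, the leading term is the one found for trees in \cite[Theorem 2.4]{Goodman}.

We have not proved these theorems under the triangle condition alone. Nor do we extend the large deviation principle of \cite{Goodman}, or its tail estimates for the length and volume of a fixed pond.

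\subsection{Outline of the paper}

Section \ref{markov} describes the outlet weight process, states two key propositions and collects cluster estimates. Theorems \ref{limits} and \ref{coupling} are deduced in section \ref{llnproof}, and Theorem \ref{tail} in section \ref{tailproof}. The two propositions are proved in sections \ref{volumeproof} and \ref{ratioproof}. From now on \eqref{T} is assumed.

\section{Markov structure and cluster estimates}\label{markov}

\subsection{The outlet weight process}

An \emph{entry edge} is an invaded edge $e$ that leads to a new vertex $e^+$. Let $B_e$ be the set of vertices reached before $e$. The \emph{history} at $e$ consists of the weights of the edges touching $B_e$. Given the history, the weights off $B_e$ are independent and uniform.

When an edge is taken, all other available edges are heavier. Hence $e$ is an outlet if and only if it is an entry edge and $e^+$ is joined to infinity off $B_e$ by edges lighter than $e$. Put $B_n=B_{e_n}$, $B_0=\emptyset$ and $Q_0=1$, and let $\mathcal F_n$ be the history at $e_n$. Once an edge is known to be an outlet, its history determines the earlier outlets. Therefore
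\begin{equation}\label{transition}
\P(Q_{n+1}\leq q\mid\mathcal F_n)=\frac{\theta_{B_n}(v_n,q)}{\theta_{B_n}(v_n,Q_n)},\qquad q\leq Q_n,
\end{equation}
as in \cite[section 3.1]{Goodman}. This conditional law has no atoms: $Q_{n+1}$ is one of the weights off $B_n$, and their conditional law is absolutely continuous with respect to their original law.

Define $e^{-E_{n+1}}$ to be the right side of \eqref{transition} at $q=Q_{n+1}$. It is uniform and independent of $\mathcal F_n$, so the $E_n$ are independent exponentials of mean $1$. By definition,
\begin{equation}\label{increment}
\log\frac{\theta(Q_n)}{\theta(Q_{n+1})}=E_{n+1}+\log\frac{f_{Q_{n+1}}(B_n,v_n)}{f_{Q_n}(B_n,v_n)}.
\end{equation}

\subsection{The ratio estimate and the volume bounds}

The last term of \eqref{increment} is controlled by the following estimate.

\begin{prop}\label{ratio}
There is $b>0$ such that, if $\norm A\leq\eps^{-1-b}$, then
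\[
|f_q(A,x)-f_{q'}(A,x)|\leq C\eps^b
\]
for every vertex $x$ and all $q,q'\in(p_c,p_c+\eps]$.
\end{prop}

For $q=p_c+\eps$, the invasion fills finitely many finite $q$-clusters, one after another, and then enters an infinite one. The passages between these clusters are exactly the entry edges of weight greater than $q$. Let $W_\eps$ be the union of the finite clusters, and let $k_\eps$ be the number of $(p_c-\eps)$-clusters in $W_\eps$. In particular, at most $k_\eps$ entry edges have weight greater than $q$.

\begin{prop}\label{volume}
There is $C_1\geq1$ such that the following hold for $\rho\geq\lambda(\eps)$.
\begin{enumerate}
\item[(a)] $\P\bigl(|W_\eps|\geq\rho^{C_1}\eps^{-2}\text{ or }k_\eps\geq\rho^{C_1}\eps^{-1}\bigr)\leq Ce^{-\rho}$.
\item[(b)] If $|A|\leq\rho\eps^{-2}$ and $K$ is the cluster of a given vertex off $A$, then
$\P_{p_c+\eps}(\rho^{C_1}\eps^{-2}\leq|K|<\infty)\leq Ce^{-\rho}$.
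\end{enumerate}
\end{prop}

\subsection{Cluster estimates}

We use the following known consequences of the triangle condition \cite{AN,BA}; for general transitive graphs see \cite{HNon,HDer,HSuper}. For $0<\delta\leq p_c$, $\eps\geq0$ and $m\geq1$,
\begin{equation}\label{meanfield}
\chi_{p_c-\delta}\asymp\delta^{-1},\qquad\theta(p_c+\eps)\asymp\eps,\qquad
\E_{p_c+\eps}\bigl[|K|\wedge m\bigr]\leq C(\sqrt m+\eps m).
\end{equation}
Also, for $p\leq p_c$ and in any subgraph of $\G$, a cluster has intrinsic radius at least $r$ with probability at most $C/r$. This was proved by Kozma and Nachmias \cite{KN}, by an argument that uses only the critical volume tail.

The tree-graph inequalities \cite{AN} state that
\begin{equation}\label{treegraph}
\begin{gathered}
\P_p(x\leftrightarrow u,\ x\leftrightarrow v)\leq\sum_wT_p(x,w)T_p(w,u)T_p(w,v),\\
\E_p|K|^r\leq(2r-3)!!\,\chi_p^{2r-1}.
\end{gathered}
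\end{equation}
For $p<p_c$ they give, with Cauchy--Schwarz for the last bound,
\begin{equation}\label{moments}
\E_p|K|^2\leq\chi_p^3,\qquad\E_p\norm K^2\leq\nabla\chi_p,\qquad
\E_p\bigl[|K|;\norm K>L\bigr]\leq C\chi_p^2/L.
\end{equation}

The kernel $T$ is positive semidefinite, since $\langle g,Tg\rangle$ is the expected sum over all clusters $K$ of $(\sum_{u\in K}g(u))^2$. Consequently $T^3(x,y)\leq\nabla$ and $\norm{A\cup B}\leq\norm A+\norm B$. Clearly $\norm A$ is increasing in $A$, and $|A|^{1/2}\leq\norm A\leq|A|$. By Harris's inequality, moving one argument of $T_p$ to a neighbour changes it by a bounded factor when $p\geq p_c/2$. We use this last fact without comment.

For $\delta\leq p_c/2$ put $F_\delta=T-T_{p_c-\delta}\geq0$.

\begin{lemma}\label{potential}
We have $F_\delta\leq C\delta T^2$. Moreover, with $\gamma=a^2/16$, every finite set $A$ satisfies
\[
\sup_xT^2\one_A(x)\leq C\norm A^{1-\gamma}.
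\]
\end{lemma}

\begin{proof}
Russo's formula and the BK inequality give $\frac{d}{dp}T_p\leq CT_p^2$ for $p_c/2\leq p<p_c$. Integrating gives the first claim. Together with \eqref{T}, it also gives
\[
F_\delta^2(o,o)\leq(F_\delta TF_\delta)(o,o)\leq(T^3-T^3_{p_c-\delta})(o,o)\leq C\int_{p_c-\delta}^{p_c}T_p^4(o,o)\,dp\leq C\delta^a.
\]
Write $T=T_{p_c-\delta}+F_\delta$. Apply Cauchy--Schwarz, first in $\ell^2$ and then for the form $\langle\cdot,T\cdot\rangle$, to get
\[
T\one_A\leq\frac C\delta+C\delta^{a/2}\norm A,\qquad
T^2\one_A\leq\frac C\delta\sup T\one_A+C\delta^{a/2}\norm A.
\]
The first bound with $\delta=\frac{p_c}2\norm A^{-1/2}$ gives $\sup T\one_A\leq C\norm A^{1-a/4}$. Now take $\delta=\frac{p_c}2\norm A^{-a/8}$ in the second.
\end{proof}

\subsection{Exploring a cluster in pieces}

Let $p<q$. To explore the $q$-cluster of $y$ off $A$ \emph{from level $p$}, first reveal the $p$-cluster of $y$ off $A$. Then repeatedly take the oldest untested edge $e$ leading from the revealed part of the cluster to an unrevealed vertex outside $A$, and \emph{test} whether $U_e\leq q$. If so, reveal the $p$-cluster of $e^+$ off $A$ and off the vertices already revealed. The $p$-clusters $K_1,K_2,\dotsc$ found in this way are the \emph{pieces}, and we put $H_j=K_1\cup\dotsb\cup K_j$.

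Several $q$-clusters may be explored in succession. Once one is complete, we may use the weights of all edges touching it to choose the next starting point. The successive $q$-clusters of the invasion are an example. In all cases, each test succeeds with conditional probability $(q-p)/(1-p)$. Given the past, each piece is a $p$-cluster in a subgraph of $\G$, so it is stochastically contained in a $p$-cluster of $\G$.

\begin{lemma}\label{growth}
In an exploration from level $p_c-\eps$, stopped at a stopping time after $\tau$ pieces,
\[
\P(\norm{H_\tau}>L)\leq C\,\E\tau/L\qquad\text{for }L\geq\eps^{-1}.
\]
\end{lemma}

\begin{proof}
We have $\norm{H_j}^2-\norm{H_{j-1}}^2=\norm{K_j}^2+2\langle\one_{K_j},T\one_{H_{j-1}}\rangle$. By \eqref{moments}, the conditional mean of this increment is at most $C\eps^{-1}+2\sup T^2\one_{H_{j-1}}$. By Lemma \ref{potential}, that is at most $CL$ while $\norm{H_{j-1}}\leq L$. Stop also when the norm first exceeds $L$, and apply Markov's inequality to its square.
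\end{proof}

\begin{lemma}\label{truncated}
Let $p_c\leq q\leq p_c+2\eps$, $m\geq\eps^{-2}$ and $L\geq\eps^{-1}$. Let $K$ be the union of the $q$-clusters of $y_1,\dotsc,y_r$ off a finite set. Then, for any function $g\geq0$,
\begin{align}
\P(\norm K>L,\ |K|<m)&\leq Cr\eps^2m/L,\label{truncnorm}\\
\E\Bigl[\sum_{u\in K}g(u);\,|K|<m\Bigr]&\leq\sum_{i=1}^rTg(y_i)+Cr\eps^3m\sup T^2g.\label{truncsum}
\end{align}
\end{lemma}

\begin{proof}
Explore from level $p_c-\eps$, and stop once at least $m$ vertices have been found. There are at most $\Delta(|K|\wedge m)$ tests, so $\E\tau\leq Cr\eps^2m$ by \eqref{meanfield}. Lemma \ref{growth} gives \eqref{truncnorm}.

For \eqref{truncsum}, a piece started at $y_i$ contributes at most $Tg(y_i)$ in mean, and a test of $e$ contributes at most $C\eps Tg(e^-)$. The tests together therefore contribute at most $C\eps\,\E\sum_{u\in H_\tau}Tg(u)\leq C\eps\,\E\tau\sup T^2g$.
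\end{proof}

\section{Law of large numbers and central limit theorem}\label{llnproof}

\subsection{Bounds for the ponds at a given scale}

Let $B$ be finite and $x\notin B$. For an edge $e$, let $K^e$ be the cluster of $x$ off $B$ formed by the edges lighter than $e$. Call $e$ an \emph{exit} of $(B,x)$ if $K^e$ is finite, $e\in\partial K^e$ and $e^+\notin B$. Thus $e_n$ is an exit of $(B_{n-1},v_{n-1})$, and the $n$th pond consists of $K^{e_n}$ and $e_n$.

Conditioning on $U_e=t$ gives, for $\Phi\geq0$,
\begin{equation}\label{exits}
\E\sum_{e\text{ exit}}\Phi(U_e,K^e,e)\leq\int_0^1\E_t\Bigl[\sum_{e\in\partial K}\Phi(t,K,e);\,|K|<\infty\Bigr]\frac{dt}{1-t},
\end{equation}
where $K$ is the cluster of $x$ off $B$, viewed as a graph. Given $U_e$ and $K^e$, the vertex $e^+$ is joined to infinity off $B\cup K^e$ by edges lighter than $e$ with probability at most $\theta(U_e)$.

In this section and the next, $\eps$ is a power of $1/2$ and $\lambda=\lambda(\eps)$. An edge has \emph{scale} $\eps$ if its weight lies in $(p_c+\eps,p_c+2\eps]$.

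\begin{prop}\label{ponds}
Almost surely, for all sufficiently small $\eps$, every outlet $e_n$ of scale $\eps$ satisfies
\begin{align}
\norm{B_n}&\leq(2\eps)^{-1-b},&f_{Q_n}(B_n,v_n)&\geq\eps^{b/2},\label{good}\\
\hat V_n&\leq\lambda^C\eps^{-2},&R'_n&\leq\lambda^C\eps^{-1},\label{upper}\\
V_n&\geq\lambda^{-C}\eps^{-2},&L_n&\geq\lambda^{-C}\eps^{-1}.\label{lower}
\end{align}
\end{prop}

\begin{proof}
All the exceptional probabilities below are summable over $\eps=2^{-i}$, so the Borel--Cantelli lemma applies. Put $q=p_c+\eps$ and $k=\lceil\lambda^{C_1}/\eps\rceil$. By Proposition \ref{volume}(a), we may assume that $|W_\eps|<\lambda^{C_1}\eps^{-2}$ and $k_\eps<k$.

Explore the $q$-clusters of the invasion from level $p_c-\eps$. If $e_n$ has scale $\eps$, then $B_n\subset W_\eps\subset H_k$. Moreover $e_n$ is among the first $k$ entry edges heavier than $q$, and $v_{n-1}$ is the starting point of one of the first $k$ $q$-clusters.

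Lemma \ref{growth} gives $\P(\norm{H_k}>(2\eps)^{-1-b})\leq C\lambda^{C_1}\eps^b$. Given its history, an entry edge $e$ is an outlet with probability $\theta(U_e)f_{U_e}(B_e,e^+)$. So, among the $k$ entry edges just mentioned, the expected number of outlets of scale $\eps$ with $f_{U_e}(B_e,e^+)<\eps^{b/2}$ is at most $Ck\eps^{1+b/2}$. This proves \eqref{good}.

Next, $\hat V_n\leq\Delta|W_\eps|$. The set $B_n$ is a union of pieces, and all $(p_c-\eps)$-open edges in these pieces are invaded before $e_n$. Hence $R'_n\leq1+\sum_{j\leq k}(2r_j+1)$, where $r_j$ is the intrinsic radius of $K_j$. The Kozma--Nachmias bound and \eqref{moments} give
\[
\E r_j\leq C\sum_{r\geq1}\min(r^{-1},\eps^{-3}r^{-2})\leq C\log\eps^{-1}.
\]
The sum over $j$ therefore exceeds $k\lambda$ with probability at most $C\lambda^{-1}\log\eps^{-1}$. This proves \eqref{upper}.

Finally let $r=\lambda^{-C_1-1}/\eps$ and $t\leq p_c+2\eps$. By \eqref{meanfield}, $\E_t[|K|;|K|\leq r^2]\leq Cr$. The expected size of an intrinsic ball of radius $r$ at level $t$ is also at most $Cr$. Indeed, with $p=p_c-1/r<t$, a $t$-open path of length at most $r$ is $p$-open with probability at least $(p/t)^r\geq c$, and $\chi_p\leq Cr$.

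Apply \eqref{exits} at each of the $k$ possible starting points $v_{n-1}$. The expected number of resulting outlets of scale $\eps$ with $V_n\leq r^2$ or $L_n\leq r$ is at most $Ck\cdot\eps\cdot r\cdot\theta(p_c+2\eps)\leq C/\lambda$. This proves \eqref{lower}.
\end{proof}

\subsection{Proof of Theorems \ref{limits} and \ref{coupling}}

By \eqref{good} and Proposition \ref{ratio}, the last term of \eqref{increment} is almost surely $O((Q_n-p_c)^{b/2})$. In particular it tends to zero, so
\[
\log\theta(Q_n)^{-1}=S_n+o(n)=n+o(n).
\]
Since $\theta(Q_n)\asymp Q_n-p_c$, the errors in \eqref{increment} decay exponentially. They are therefore summable, and $\log\theta(Q_n)^{-1}-S_n$ converges.

If $e_n$ has scale $\eps$, then $\log\eps^{-1}=S_n+O(1)$ and $\log\lambda(\eps)=O((\log n)^3)$. The estimate for $\vec Z_n$ now follows from \eqref{order}, \eqref{upper} and \eqref{lower}. This proves Theorem \ref{coupling}. Theorem \ref{limits} follows from the strong law and Donsker's theorem for $S_n$. \qed

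\section{Tail asymptotics: proof of Theorem \ref{tail}}\label{tailproof}

The \emph{parent} of an entry edge $e$ is the last heavier edge invaded before it, if there is one. The parent $e'$ is itself an entry edge. Moreover $e$ is an exit of $(B_{e'},e'^+)$, and $B_e=B_{e'}\cup K^e$. An entry edge without a parent is an exit of $(\emptyset,o)$. Give such an edge \emph{depth} $1$, and give any other entry edge the depth of its parent plus one. An outlet of depth $j$ is the $j$th outlet.

Conditioning on the history at $e$ gives, for $p>p_c$,
\begin{align*}
\P(Q_{j+1}\leq p<Q_j)&=\theta(p)\,\E\sum_ef_p(B_e,e^+),\\
\E\bigl[\theta(Q_j)^{-1};Q_j>p\bigr]&=\E\sum_ef_{U_e}(B_e,e^+).
\end{align*}
Both sums run over the entry edges of depth $j$ with $U_e>p$. We claim that
\begin{equation}\label{bounded}
\E\sum_e\bigl|f_p(B_e,e^+)-f_{U_e}(B_e,e^+)\bigr|\leq C
\end{equation}
uniformly in $p$. In this section constants may depend on $j$.

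By Proposition \ref{volume}(a), $\E k_\eps^2\leq C\eps^{-3}$. In particular, the edges heavier than any fixed supercritical level contribute a bounded amount to \eqref{bounded}.

Consider now a small scale $\eps$. For each scale $\eps'\in[\eps,\eps_0]$ put $m'=\lambda^{C_1}\eps'^{-2}$, where $\lambda=\lambda(\eps)$. Let $\mathcal E$ be the event that $|W_{\eps'}|<m'$ for all these $\eps'$. Its complement has probability at most $Ce^{-\lambda}\log\eps^{-1}$. By Cauchy--Schwarz, the edges of scale $\eps$ contribute at most $C\eps$ on that complement.

Put $L=(2\eps)^{-1-b}/(j+1)$. By \eqref{exits} and \eqref{meanfield}, any pair $(B,x)$ has in mean at most $C\lambda^{C_1}$ exits of scale $\eps'$ with $|K^e|<m'$. By \eqref{truncnorm}, the mean number of these with $\norm{K^e}>L$ is at most
\[
C\eps'm'\cdot\eps'^2m'/L\leq C\lambda^{2C_1}\eps^b.
\]

On $\mathcal E$ there are at most $C\lambda^{C_1}$ entry edges heavier than $p_c+2\eps_0$, and each has $\norm{B_e}\leq L$. An edge of depth $j$ and scale $\eps$ descends from one of these, or from $(\emptyset,o)$, through at most $j$ exits of the kind just counted. Each generation has $O(\log\eps^{-1})$ possible scales. Conditioning on successive histories shows that the mean number of such edges on $\mathcal E$ is at most $\lambda^C$.

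If one of these edges has $\norm{B_e}>(2\eps)^{-1-b}$, then some exit $e'$ in its line of descent has $\norm{K^{e'}}>L$. The mean number of such edges is thus at most $\lambda^C\eps^b$. Proposition \ref{ratio} applies to all the others. So scale $\eps$ contributes at most $C\lambda^C\eps^b+C\eps$, and summing over scales proves \eqref{bounded}.

Write $P_j(p)=\P(Q_j\leq p)$. These functions are continuous, and $P_1=\theta$. By \eqref{bounded} and integration by parts,
\[
\frac{P_{j+1}(p)}{\theta(p)}=\frac{P_j(p)}{\theta(p)}+\int_p^1\frac{dP_j}{\theta}+O(1)=\int_p^1\frac{P_j}{\theta}\,d\log\theta+O(1).
\]
The theorem follows by induction on $j$. \qed

\section{Volume bounds: proof of Proposition \ref{volume}}\label{volumeproof}

Define the capacity of a finite set by
\[
\capa_q(B)=\sum_{e\in\partial B}\theta_B(e^+,q).
\]
We show that a large explored set has large capacity, and that an exploration cannot accumulate much capacity without finding an infinite cluster.

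\subsection{A lower bound on capacity}

\begin{lemma}\label{capacity}
For finite sets $B'\subset B$ and $q>p_c$,
\[
\tfrac12(q-p_c)|B'|\leq\capa_q(B)\sup T\one_{B'}.
\]
\end{lemma}

\begin{proof}
We use the inequality of \cite{DCT}: for every finite set $S$ containing $u$,
\begin{equation}\label{dct}
\sum_{e\in\partial S}\P_{p_c}(u\leftrightarrow e^-\text{ in }S)\geq1.
\end{equation}
Fix $u\in B$, a finite set $\Lambda\supset B$ and $p\geq p_c$. Let $W$ be the set of vertices of $\Lambda\setminus B$ that are not $p$-connected to $\Lambda^c$ off $B$. Put
\[
\varphi_W(x)=\sum_{e\in\partial W,\ e^+\notin B}\P_{p_c}(x\leftrightarrow e^-\text{ in }W),
\]
which is zero if $x\notin W$. The value of $W$ can be determined without looking at the edges inside $W$. Counting closed pivotal edges in Russo's formula therefore gives $\frac d{dp}\P_p(x\notin W)\geq\E_p\varphi_W(x)$ for $x\notin B$.

Apply \eqref{dct} to $S=B\cup W$. Split each path that ends in $W$ at its last exit from $B$, and use the BK inequality. This gives
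\[
1\leq\sum_{e\in\partial B}T(u,e^-)\bigl(\one(e^+\notin W)+\varphi_W(e^+)\bigr).
\]
Hence $z(p)=\sum_{e\in\partial B}T(u,e^-)\P_p(e^+\notin W)$ satisfies $z+z'\geq1$, so that $z(q)\geq1-e^{-(q-p_c)}\geq(q-p_c)/2$. Let $\Lambda$ increase to the whole graph, and sum over $u\in B'$.
\end{proof}

\subsection{Subsets of small potential}

Lemma \ref{capacity} requires a set whose potential is small at every vertex of $\G$. We obtain one by pruning a cluster on a sequence of scales.

Fix $\delta$, and let $D_M(K)$ be the least number of vertices whose removal from $K$ leaves a set $K'$ with $\sup F_\delta\one_{K'}\leq M$. This quantity is increasing in $K$ and decreasing in $M$. Put $\kappa=\gamma/8$.

\begin{lemma}\label{prune}
If $\eps\leq\delta\leq1/\lambda(\eps)$ and $M=\delta^{\kappa/2}$, then
\[
\E_{p_c-\eps}D_M(K)\leq\delta^{\kappa/2}\chi_{p_c-\eps}.
\]
\end{lemma}

\begin{proof}
Choose $t_0>\dotsb>t_n=\eps$ with $t_i=t_{i-1}^{1+\kappa}$ for $i\geq1$ and $\delta^{1+\kappa}\leq t_0\leq\delta$. Then $n\leq C\log\log\eps^{-1}$. Put $t_{-1}=\delta$ and
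\[
\chi_i=\chi_{p_c-t_i},\qquad M_i=\delta^\kappa(7\log\eps^{-1})^i,\qquad\eta_i=\chi_i^{-1}\E_{p_c-t_i}D_{M_i}(K).
\]
We show that $\eta_0\leq C\delta^\kappa$ and $\eta_i\leq C(\eta_{i-1}+\delta^\kappa)$. This suffices, because the factors accumulated in $M_n$ and $\eta_n$ are at most $\exp(C(\log\log\eps^{-1})^2)\leq\delta^{-\kappa/2}$.

Call a $(p_c-t_i)$-cluster $K$ \emph{tame} if $\norm K\leq t_i^{-1-\kappa}$. By \eqref{moments},
\begin{equation}\label{nottame}
\E[|K|;K\text{ not tame}]\leq C\delta^\kappa\chi_i.
\end{equation}
Since $(1+\kappa)^2(1-\gamma)\leq1-5\kappa$, Lemma \ref{potential} shows that a tame cluster satisfies
\begin{equation}\label{tame}
t_{i-1}\sup T^2\one_K\leq Ct_{i-1}^{5\kappa}\leq C\delta^{5\kappa}.
\end{equation}
For $i=0$, the bound $F_\delta\leq C\delta T^2$ then gives $D_{M_0}(K)=0$ for tame $K$. So $\eta_0\leq C\delta^\kappa$.

For $i\geq1$ write $M'=M_{i-1}$. Explore $K$ from level $p_c-t_{i-1}$, and remove $D_{M'}(K_j)$ vertices from each piece $K_j$ as in the definition of $D_{M'}$. The mean number of pieces is at most $Ct_{i-1}\chi_i$. So the mean number of vertices removed is at most $C\eta_{i-1}\chi_i$.

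Fix a vertex $z$, and let $X_z$ be the running sum of $F_\delta(z,u)$ over the retained vertices $u$. The first piece contributes at most $M'$. A test of $e$ adds an amount in $[0,M']$, with conditional mean at most $Ct_{i-1}T^2(z,e^-)$. Let $Y_z$ be the running sum of these conditional means. Then $\exp((X_z-2Y_z)/M')$ is a supermartingale. If $K$ is tame, then $Y_z\leq M'$ throughout, by \eqref{tame}.

When $X_z$ first reaches $M'$, it is at most $2M'$. Optional stopping from that time gives, for the final value of $X_z$,
\[
\P(X_z>M_i,\ K\text{ tame})\leq e^4\eps^7\,\P(T\one_K(z)\geq M').
\]
Now $\sum_z(T\one_K(z))^2\leq\nabla|K|^2$. By Markov's inequality, the last display sums over $z$ to at most $C\eps^7\chi_i^3/M'^2\leq C\eps^3$.

If $K$ is not tame, or if some $X_z$ exceeds $M_i$, remove all of $K$. By \eqref{nottame} and Cauchy--Schwarz, the extra mean cost is at most $C\delta^\kappa\chi_i+C(\chi_i^3\eps^3)^{1/2}\leq C\delta^\kappa\chi_i$. This proves the recursion.
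\end{proof}

\subsection{Completion of the proof}

Put $q=p_c+\eps$. We treat the two parts together. In (a), we explore the successive $q$-clusters of the invasion and take $A=\emptyset$. In (b), we explore one $q$-cluster off $A$. Let $H$ be the union of the finite $q$-clusters explored, and let $k$ be the number of its pieces at level $p_c-\eps$.

\medskip\noindent\emph{Step 1: the capacity of $A\cup H$ is small.}
Explore from level $q^-=p_c+\eps/2$. Suppose that $e$ is tested when the revealed vertices, together with $A$, form the set $B$. The test discovers an infinite $q^-$-cluster with conditional probability $h\geq(\eps/2)\theta_B(e^+,q^-)$. Since $(1-h)e^h\leq1$, the exponential of the sum of these probabilities, set to zero once an infinite cluster is found, is a supermartingale. With probability at least $1-e^{-\rho}$ it never exceeds $e^\rho$.

When $H$ is complete, every edge of $\partial(A\cup H)$ starting in $H$ has been tested, each time with $B\subset A\cup H$. The edges starting in $A$ contribute at most $\Delta|A|\theta(q)\leq C\rho/\eps$ to the capacity. So, on the event above, $\capa_{q^-}(A\cup H)\leq C\rho/\eps$. Lemma \ref{capacity} gives
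\begin{equation}\label{subsets}
|B'|\leq C\rho\eps^{-2}\sup T\one_{B'}\qquad\text{for all }B'\subset H.
\end{equation}
Since $\sup T\one_H\leq(\nabla|H|)^{1/2}$, we obtain in particular
\begin{equation}\label{crude}
|H|\leq C\rho^2\eps^{-4}.
\end{equation}

\medskip\noindent\emph{Step 2: the volume in terms of the number of pieces.}
Fix $\eta\in(0,1/8)$, and let $\eps_0$ be small in terms of $\eta$. We claim that, with probability at least $1-2e^{-\rho}$,
\begin{equation}\label{volumepieces}
|H|\leq C\eta k/\eps+\rho^{C_2}\eps^{-2},
\end{equation}
where $C$ and $C_2\geq2$ do not depend on $\eta$. Put $\delta=\rho^{-4/\kappa}$. If $\delta<\eps$, the claim follows from \eqref{crude}. Otherwise Lemma \ref{prune} applies, with $M=\rho^{-2}$.

Explore from level $p_c-\eps$ and write $\chi=\chi_{p_c-\eps}$. Call a piece \emph{useful} if
\[
\eta^2\chi^2\leq|K_j|\leq\chi^2/\eta\qquad\text{and}\qquad D_M(K_j)\leq|K_j|/2.
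\]
Suppose that $H$ contains $n=\lceil\rho^2/\delta\rceil$ useful pieces. Prune them, and let $B'$ be the union of what remains. Then $|B'|\geq c\eta^2n\eps^{-2}$, while
\[
\sup T\one_{B'}\leq\chi_{p_c-\delta}+nM\leq Cn\rho^{-2}.
\]
This contradicts \eqref{subsets}, because $\rho\geq\lambda(\eps_0)$ is large. So the useful pieces in $H$ have total volume at most $n\chi^2/\eta$.

Let $N_j$ equal $|K_j|$ if $K_j$ is not useful, and $0$ otherwise. By \eqref{meanfield}, \eqref{moments} and Lemma \ref{prune}, its conditional mean is at most $C\eta\chi$. With $t=\eta/\chi^2$, the moment bounds \eqref{treegraph} give
\[
\E[e^{tN_j}\mid\text{past}]\leq1+Ct\eta\chi+\chi^{-1}\sum_{r\geq2}(2\eta)^r\leq e^{Ct\eta\chi}.
\]
So, with probability at least $1-e^{-\rho}$, we have $\sum_{j\leq l}N_j\leq C\eta\chi l+\rho/t$ for all $l$. Taking $l=k$ proves \eqref{volumepieces}.

\medskip\noindent\emph{Step 3: the number of pieces in terms of the volume.}
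Explore the same clusters one vertex at a time, revealing each weight off $A$ when its edge is first touched. The revealed weights are independent and uniform. The edges touching $H$ form an initial segment of this sequence, of length at most $\Delta|H|$. An exponential supermartingale shows that, with probability at least $1-e^{-\rho}$, at most $C\eps|H|+\rho$ of them have weight in $(p_c-\eps,p_c+2\eps]$.

In (b), each piece after the first is entered through such an edge, so $k\leq1+C\eps|H|+\rho$. With $\eta$ small enough, this and \eqref{volumepieces} give $|H|\leq C\rho^{C_2}\eps^{-2}$.

In (a), a piece may also be entered through an entry edge heavier than $p_c+2\eps$. There are at most $k_{2\eps}$ of those, so $k_\eps\leq1+k_{2\eps}+C\eps|W_\eps|+\rho$. With $\eta$ small enough, \eqref{volumepieces} gives
\[
k_\eps\leq\tfrac43k_{2\eps}+C\rho^{C_2}/\eps
\]
with probability at least $1-3e^{-\rho}$. Apply this with $(2^i\eps,\rho+i)$ in place of $(\eps,\rho)$ for $i=0,1,\dotsc$. At the last $i$ with $2^i\eps\leq\eps_0$, use \eqref{crude} instead. With probability at least $1-Ce^{-\rho}$ we obtain
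\[
k_\eps\leq\frac C\eps\sum_{i\geq0}\left(\tfrac23\right)^i(\rho+i)^{C_2}\leq C\rho^{C_2}/\eps.
\]
Then \eqref{volumepieces} gives $|W_\eps|\leq C\rho^{C_2}\eps^{-2}$. Both parts follow with $C_1=C_2+1$. \qed

\section{The ratio estimate: proof of Proposition \ref{ratio}}\label{ratioproof}

Take $b=\gamma/(3C_1+4)$. It suffices to treat $q,q'\in[p_c+\eps/2,p_c+\eps]$. Indeed, the hypothesis on $A$ remains true when $\eps$ is halved, and the errors form a geometric series. We assume this range from now on.

We first show that $f_q$ is insensitive to distant obstacles. We then show that $f_q$ and $f_{q'}$ are almost fixed by the same positive operator, and finally that this forces them to be close.

\subsection{Removing an obstacle}

\begin{lemma}\label{obstacle}
Suppose that $\norm A,\norm B\leq2\eps^{-1-b}$. For every vertex $y$,
\begin{equation}\label{remove}
0\leq f_q(B,y)-f_q(A\cup B,y)\leq C\bigl(T\one_A(y)+\eps^b\bigr).
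\end{equation}
For any vertices $y_1,\dotsc,y_r$, not necessarily distinct,
\begin{multline}\label{additive}
0\leq\sum_{i=1}^rf_q(B,y_i)-\frac{\P_q(\{y_1,\dotsc,y_r\}\leftrightarrow\infty\text{ off }B)}{\theta(q)}\\
\leq Cr\eps^b+C\sum_{i\neq j}\bigl(T^2(y_i,y_j)+\eps\bigr).
\end{multline}
\end{lemma}

\begin{proof}
The lower bounds are clear, and so is \eqref{remove} for $y\in A\cup B$. Otherwise let $K$ be the $q$-cluster of $y$ off $A\cup B$. If $K$ is finite and $y\leftrightarrow\infty$ off $B$, then some vertex of $A$ adjacent to $K$ is joined to infinity off $K$. Given $K$, this has probability at most $\theta(q)\sum_{u\in K}g(u)$, where $g(u)$ counts the neighbours of $u$ in $A$.

Put $\rho=\eps^{-3b}$ and $m=4\rho^{C_1}\eps^{-2}$. Since $|A\cup B|\leq8\eps^{-2-2b}$, Proposition \ref{volume}(b) gives $\P_q(m\leq|K|<\infty)\leq Ce^{-\rho}$. By \eqref{truncsum} and Lemma \ref{potential}, the difference in \eqref{remove} is at most
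\[
C\eps^{-1}e^{-\rho}+CT\one_A(y)+C\eps^3m\,\eps^{-(1+b)(1-\gamma)}.
\]
The first and last terms are $O(\eps^b)$ by the choice of $b$. This proves \eqref{remove}.

For \eqref{additive}, let $J_i$ be the union of the $q$-clusters of $y_1,\dotsc,y_{i-1}$ off $B$. The quotient in \eqref{additive} equals
\[
\sum_i\E\bigl[f_q(B\cup J_i,y_i);\,|J_i|<\infty\bigr].
\]
By \eqref{meanfield} and \eqref{truncnorm}, we have $|J_i|<\eps^{-2}$ and $\norm{J_i}\leq\eps^{-1}$ outside an event of probability $C(i-1)\eps$. When both hold, we apply \eqref{remove} with $A=J_i$. Finally, \eqref{truncsum} with $g=T(\cdot,y_i)$ gives
\[
\E\bigl[T\one_{J_i}(y_i);\,|J_i|<\eps^{-2}\bigr]\leq\sum_{j<i}\bigl(T^2(y_j,y_i)+C\eps\bigr).\qedhere
\]
\end{proof}

\subsection{A linear equation}

Put
\[
\delta=\eps^{1-b},\qquad p_0=p_c-\delta,\qquad s=\delta/(1-p_0),\qquad\chi=\chi_{p_0}\asymp\delta^{-1}.
\]
Let $K(x)$ be the $p_0$-cluster of $x$ in $\G$, and let $K_A(x)\subset K(x)$ be its $p_0$-cluster off $A$, which is empty if $x\in A$. Let $\mathcal X$ be the set of pairs $(B,y)$ with $\norm B\leq\eps^{-1}$. For a bounded function $g$ on $\mathcal X$ define
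\[
\M g(A,x)=s\,\E\Bigl[\sum_{e\in\partial K(x),\ e^-\in K_A(x)}g(K(x),e^+);\ \norm{K(x)}\leq\eps^{-1}\Bigr],
\]
and put $\mu(g)=\M g(\emptyset,o)$. The operator $\M$ is positive, does not depend on $q$, and satisfies $\M1\leq s\Delta\chi\leq C$. If $g\geq0$ is invariant under automorphisms of $\G$, then $\M g\leq\mu(g)$ everywhere.

\begin{lemma}\label{linear}
If $\norm A\leq\eps^{-1-b}$, then $f_q(A,x)=\M f_q(A,x)+O(\eps^b)$.
\end{lemma}

\begin{proof}
We may assume $x\notin A$. Write $K=K(x)$ and $K_A=K_A(x)$. Given $K_A$, the edges of $\partial K_A$ that do not end in $A$ are independently $q$-open with probability $(q-p_0)/(1-p_0)=s(1+O(\eps^b))$. The vertex $x$ is $q$-connected to infinity off $A$ exactly when the outer endpoint of one of these open edges is $q$-connected to infinity off $A\cup K_A$.

Use \eqref{additive} with $B=A\cup K_A$ when $\norm{K_A}\leq\eps^{-1}$, and the union bound otherwise. We find that $f_q(A,x)$ differs from
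\begin{equation}\label{onestep}
s\,\E\sum_{e\in\partial K_A}f_q(A\cup K_A,e^+)
\end{equation}
by at most a constant times
\[
\eps^b\delta\chi+\delta^2\E\bigl[|K|\,\norm K^{1-\gamma}\bigr]+\delta^2\eps\,\E|K|^2+\delta\,\E\bigl[|K|;\norm K>\eps^{-1}\bigr].
\]
By \eqref{moments} and Cauchy--Schwarz, this is $O(\eps^b+\delta^{\gamma/2}+\eps/\delta)=O(\eps^b)$. At the same cost we may restrict \eqref{onestep} to the event $\norm K\leq\eps^{-1}$.

On that event, two applications of \eqref{remove} with $B=K_A$ give
\[
|f_q(A\cup K_A,y)-f_q(K,y)|\leq C\bigl(T\one_A(y)+T\one_{K\setminus K_A}(y)+\eps^b\bigr).
\]
Since $f_q(K,e^+)=0$ for $e^+\in K$, it remains to show that
\begin{equation}\label{interaction}
\delta\,\E\sum_{u\in K_A}\bigl(T\one_A(u)+T\one_{K\setminus K_A}(u)\bigr)\leq C\delta\,T^2\one_A(x)\leq C\eps^b.
\end{equation}
The second inequality follows from Lemma \ref{potential}, since $\gamma-2b\geq b$. The first is immediate for the term $T\one_A$.

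For the other term, each vertex of $K\setminus K_A$ is connected off $K_A$ to some $z\in A$ adjacent to $K_A$. Conditioning on $K_A$ and then using \eqref{treegraph} gives
\[
\E\sum_{u\in K_A}T\one_{K\setminus K_A}(u)\leq C\sum_{z\in A}\sum_{u,w}T(x,w)T(w,z)T(w,u)T^2(u,z).
\]
The sum over $u$ produces the factor $T^3(w,z)\leq\nabla$, which proves \eqref{interaction}.
\end{proof}

\subsection{Loss of memory}

Call a function $g\colon\mathcal X\to[0,1]$ \emph{regular} if it is automorphism invariant, vanishes at $(B,y)$ when $y\in B$, and satisfies
\[
|g(B,y)-g(B',y)|\leq C'\bigl(T\one_{B'\setminus B}(y)+\eps^b\bigr)\qquad\text{for }B\subset B',
\]
where $C'$ is twice the constant in \eqref{remove}. Thus $f_q$ is regular, and so are the positive and negative parts of $f_q-f_{q'}$.

Given $\eta\in(0,1)$ and $R\geq1$, let $\U$ be the set of pairs $(B,x)\in\mathcal X$ such that $\G$ contains a path off $B$, of length at most $R$, from $x$ to a vertex $y$ with $T\one_B(y)\leq\eta$. The next lemma is a Doeblin-type bound on $\U$, together with the statement that $\U$ is visited often.

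\begin{lemma}\label{doeblin}
One can choose $\eta$ and $R$, independently of $\eps$, so that
\begin{align}
\M g&\geq c\bigl(\mu(g)-\tfrac1{12}\sup g\bigr)-C\eps^b&&\text{on $\U$, for all regular $g$,}\label{minorize}\\
\M1&\leq C\,\M\one_\U+\tfrac14&&\text{on $\mathcal X$.}\label{visit}
\end{align}
\end{lemma}

\begin{proof}
Let $(B,x)\in\U$, with path and endpoint $y$ as in the definition. The path is $p_0$-open with probability at least $(p_c/2)^R$. Conditioning on this event amounts to opening the path in an unconditioned configuration. After that change, the cluster of $x$ is the union $K'$ of the original clusters $K(v)$ of the vertices $v$ on the path. The cluster of $x$ off $B$ contains $K_B(y)$. Hence
\[
\M g(B,x)\geq(p_c/2)^Rs\,\E\Bigl[\sum_{e\in\partial K(y),\ e^-\in K_B(y)}g(K',e^+);\ \norm{K'}\leq\eps^{-1}\Bigr].
\]
Three changes turn $s\,\E[\dotsb]$ into $\mu(g)$.

First replace $g(K',e^+)$ by $g(K(y),e^+)$. Conditioning on $K(y)$ gives
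\[
\E\sum_{u\in K(y)}T\one_{K'\setminus K(y)}(u)\leq(R+1)\nabla,
\]
so by regularity the cost is at most $C(R\delta+\eps^b)$.

Next replace the event $\norm{K'}\leq\eps^{-1}$ by $\norm{K(y)}\leq\eps^{-1}$. Since $\E\norm{K'}^2\leq CR^2\chi$, Cauchy--Schwarz bounds the cost by $CR\delta\chi^2\eps\leq CR\eps^b$.

Finally drop the condition $e^-\in K_B(y)$. The BK inequality gives $\E|K(y)\setminus K_B(y)|\leq\chi T\one_B(y)\leq\eta\chi$. So the cost is at most $C\eta\sup g$, with $C$ independent of $R$. We fix $\eta$ so that $C\eta\leq1/12$. This proves \eqref{minorize} for any fixed $R$.

To choose $R$, take $p_1<p_c$ and consider the stochastic kernel $\pi=T_{p_1}/\chi_{p_1}$. Let $R$ be such that $\pi(o,\cdot)$ gives mass at least $1/2$ to the ball of radius $R$ about $o$.

Fix $(B,x)\in\mathcal X$ and write $K=K(x)$ and $K_B=K_B(x)$. Call $u\in K$ \emph{hidden} if $T\one_K(y)>\eta$ for every $y$ within distance $R$ of $u$. A hidden vertex has $\pi T\one_K(u)\geq\eta/2$. By \eqref{treegraph} and \eqref{T}, the mean number of hidden vertices is at most
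\[
\frac2\eta\,\chi\,(T\pi TT)(o,o)\leq\frac C\eta(p_c-p_1)^a\chi.
\]
Fix $p_1$, independently of $\eps$, so that this is at most $1/(8s\Delta)$.

Suppose that $u\in K_B$ is not hidden, and let $y$ be a witness. Then $y\notin K$, since $\eta<1$. A geodesic of $\G$ from $y$ to $u$ first enters $K$ through some edge $e\in\partial K$, and $(K,e^+)\in\U$ whenever $\norm K\leq\eps^{-1}$. Each edge arises in this way from a bounded number of vertices $u$.

If $e^-\in K_B$, then $e$ is counted by $\M\one_\U(B,x)$. If not, then $T\one_{K\setminus K_B}(u)\geq p_c^R$, and by \eqref{interaction} the mean number of such $u$ is $O(\eps^b/\delta)$. Therefore
\[
\M1(B,x)\leq s\Delta\,\E\bigl[|K_B|;\norm K\leq\eps^{-1}\bigr]\leq C\,\M\one_\U(B,x)+\tfrac18+C\eps^b,
\]
which proves \eqref{visit}.
\end{proof}

\subsection{Completion of the proof}

Put $\alpha_n=\M^n1(\emptyset,o)$ and $\beta_n=\M^n\one_\U(\emptyset,o)$. Fix an integer $N$, to be chosen below, and let $\eps$ be small in terms of $N$. The constants $c,C$ do not depend on $N$.

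Since $f_q(\emptyset,o)=1$, Lemma \ref{linear} gives $\M^nf_q(\emptyset,o)=1+o(1)$ as $\eps\to0$, for $n\leq N+1$. Lemma \ref{linear} and \eqref{minorize} give $c\one_\U\leq f_q\leq1$ on $\mathcal X$. Hence $\alpha_n\geq1/2$ and $\beta_n\leq C$ for $n\leq N+1$. By \eqref{visit}, $\alpha_{n+1}\leq C\beta_{n+1}+\alpha_n/4$. Iterating this inequality, and summing it, we obtain
\begin{equation}\label{alphabeta}
\alpha_{N+1}\leq C,\qquad\sum_{n=0}^N\beta_n\geq c(N-1).
\end{equation}

Let $g=f_q-f_{q'}$ and $m=\mu(|g|)$. By Lemma \ref{linear}, $\mu(g)=O(\eps^b)$ and
\begin{equation}\label{supbound}
|g(A,x)|\leq|\M g(A,x)|+C\eps^b\leq m+C\eps^b\qquad\text{if }\norm A\leq\eps^{-1-b}.
\end{equation}
So it suffices to prove $m=O(\eps^b)$, and we may assume that $m$ exceeds a large multiple of $\eps^b$. Then $\sup_{\mathcal X}|g|\leq2m$, and the positive and negative parts of $g$ satisfy $\mu(g_\pm)\geq m/3$. By \eqref{minorize}, both $\M g_+$ and $\M g_-$ are at least $cm$ on $\U$.

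Since $|\M g|=\M|g|-2\min(\M g_+,\M g_-)$, the first inequality in \eqref{supbound} gives
\[
|g|\leq\M|g|-cm\one_\U+C\eps^b\qquad\text{on }\mathcal X.
\]
Apply $\M^n$, evaluate at $(\emptyset,o)$ and sum over $0\leq n\leq N$. The sum telescopes to
\[
cm\sum_{n=0}^N\beta_n\leq\M^{N+1}|g|(\emptyset,o)+C_N\eps^b\leq2m\alpha_{N+1}+C_N\eps^b,
\]
where $C_N$ depends on $N$. By \eqref{alphabeta}, $c(N-1)m\leq Cm+C_N\eps^b$. Choosing $N$ large gives $m=O(\eps^b)$, as required. \qed

\end{document}
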